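\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}^{\ast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf A short proof of the characterization of separatrix graphs of rational vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\xi_R=R(z)(d/dz)$ be a rational vector field on the Riemann sphere, and let $\Gamma_R$ be the graph formed by its separatrices. Dias and Garijo determined which planar directed graphs arise in this way. We give a short proof of their theorem. The lengths of the edges are found by rescaling, and one application of Koebe's one-quarter theorem handles sinks, sources, centers and multiple zeros together.
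\end{abstract}

\section{Introduction}\label{sec:intro}

A complex differential equation in one variable is much more rigid than a smooth planar flow, and the shape of its phase portrait can often be recorded by a finite graph. This paper concerns the equation
\begin{equation}\label{eq:main}
\frac{dz}{dt}=R(z),\qquad t\in\R,
\end{equation}
on the Riemann sphere $\CC$, where $R=P/Q$ with $P$ and $Q$ coprime polynomials. We write $\xi_R=R(z)(d/dz)$. At $\infty$, zeros and poles of $\xi_R$ are read in the coordinate $u=1/z$, in which $\xi_R=-u^2R(1/u)(d/du)$. A \emph{separatrix} is a trajectory of \eqref{eq:main} that tends to a pole in forward or backward time. The closures of the separatrices make up the \emph{separatrix graph} $\Gamma_R$. Its edges are directed by the flow, and its vertices are colored white (poles) or black (zeros). We always assume that $\xi_R$ has a pole, since otherwise $\Gamma_R$ is empty.

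Two families were understood before the general case. Polynomial vector fields were classified by Douady, Estrada and Sentenac \cite{DES} in the generic case and by Branner and Dias \cite{BD} in general. The graphs of Newton flows $\dot z=-P/P'$ were characterized by Shub, Tischler and Williams \cite{STW}, in answer to a question of Smale. For arbitrary $R$, Dias and Garijo \cite{DG} introduced the class of \emph{admissible graphs}, recalled in \S\ref{sec:admissible}. Our aim is a simpler proof of their main result.

\begin{thmA}[Dias--Garijo]
A planar directed graph $\Gamma$ is admissible if and only if it is homeomorphic to $\Gamma_R$ for some rational vector field $\xi_R$. One can take $R=P/Q$ with $\deg P=\deg Q+2$.
\end{thmA}

Here a homeomorphism of planar graphs is an orientation preserving homeomorphism of the ambient spheres that carries one graph to the other and respects colors and directions. One clause of the definition in \cite{DG} has to be read with care for the theorem to hold; see Remark \ref{rem:reading}.

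The substance of the theorem is the realization of a given admissible graph. As in \cite{DG}, we glue half-planes, strips and cylinders. This construction is classical; see \cite{Strebel,Mucino,DES,BD}. It raises two problems, and our contribution lies in how they are solved.

First, the two boundaries of each finite cylinder must have equal length. This is a linear system that needs a positive solution, as for the separatrix diagrams of Kontsevich and Zorich \cite{KZ}. The appendix of \cite{DG} solves it by following the signs of the coefficients through the elimination procedure of Dines. We observe that an annulus separates the sphere, so that it suffices to rescale everything on one side of it (Lemma \ref{lem:lengths}).

Second, the ends of the glued surface must be punctures, and the vector field must extend across them. In \cite{DG} three kinds of ends are treated separately, by explicit charts, Gr\"otzsch's inequality and an index computation, and the genus and the degrees are computed as well. The ends can also be handled by the theorems of Huber and Osserman on complete metrics \cite{Huber,Osserman}, or by the description of flat surfaces in \cite[\S2]{HKK}. We use none of these. We embed the open surface as a domain $\Omega\subset\CC$, and the one-quarter theorem gives $|R(z)|\le C\operatorname{dist}(z,\partial\Omega)$ near $\partial\Omega$. Hence $R^2$, extended by zero, is rational, which settles all the ends at once (Proposition \ref{pro:rational}). Extension by zero is the idea of Rad\'o's theorem \cite[Ch.~12]{Rudin}; squaring makes that theorem unnecessary here. For a recent treatment of the generic case we refer to Fiedler \cite{Fiedler}.

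In \S\ref{sec:preli} we state the classical facts that are used. In \S\ref{sec:admissible} we define admissible graphs and check that separatrix graphs are admissible. The converse is proved in \S\ref{sec:realization}.

\section{Preliminaries}\label{sec:preli}

In the \emph{rectifying coordinate} $t=\int dz/R(z)$ the field $\xi_R$ becomes $d/dt$. A \emph{rectified zone} is one of the following surfaces with boundary, where $L,H>0$:
\[
\begin{array}{ll}
\text{a half-infinite cylinder} & \{\pm\im t\ge 0\}/L\Z,\\
\text{a finite cylinder} & \{0\le \im t\le H\}/L\Z,\\
\text{a half-plane} & \{\pm\im t\ge 0\},\\
\text{a strip} & \{0\le \im t\le H\}.
\end{array}
\]
Each boundary component is directed by increasing $\re t$. The zone lies to the left of a lower boundary and to the right of an upper boundary.

The next proposition is the standard description of the phase portrait. It is the structure theorem for the quadratic differential $dz^2/R^2$ (\cite[Ch.~III]{Jenkins}, \cite[Ch.~III]{Strebel}), together with the fact that every nonperiodic trajectory of \eqref{eq:main} begins and ends at a zero or a pole \cite[\S2.2]{KR}. As in \cite{DG}, it serves as background for the necessity of the admissibility conditions. It is not used in the realization.

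\begin{pro}\label{pro:zones}
Let $\xi_R$ be a rational vector field with at least one pole.
\begin{enumerate}[label=(\alph*)]
\item At a pole of order $m-1\ge1$ there is a local coordinate $\zeta$ with $t=\zeta^m$. Thus $2m$ ends of separatrices meet there, alternately incoming and outgoing.
\item Each end of a separatrix tends to a pole or to a zero.
\item Each component of $\CC\setminus\Gamma_R$ is mapped conformally by $t$ onto the interior of a rectified zone $M$; in the case of a half-infinite cylinder, a center is first removed from the component. The inverse map extends continuously to $\partial M$ and tends to a zero of $\xi_R$ at each end of $M$. It sends each component of $\partial M$ to a finite succession of separatrices and poles, containing at least one pole.
\end{enumerate}
\end{pro}

The realization uses two textbook theorems of Koebe.

\begin{itemize}
\item \emph{Uniformization of planar surfaces} \cite[Ch.~III]{AS}. A Riemann surface homeomorphic to a domain of the sphere is conformally isomorphic to a domain of $\CC$.
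\item \emph{The one-quarter theorem} \cite[Ch.~14]{Rudin}. If $f\colon\{|\tau|<\eps\}\to\C$ is holomorphic and injective, then its image contains the open disk of radius $\eps|f'(0)|/4$ about $f(0)$.
\end{itemize}

We need the first only for a surface homeomorphic to a finitely punctured sphere. In that case it follows from the usual Uniformization Theorem: identify a neighborhood of each end with a round annulus or a punctured disk, fill in the hole, and uniformize the resulting sphere. It does not tell us whether the holes are points.

\section{The notion of an admissible graph}\label{sec:admissible}

Let $\Gamma$ be a finite directed graph embedded in the oriented sphere $S^2$, with loops and multiple edges allowed. Suppose that it has $p\ge0$ black vertices, $q\ge1$ white vertices and $k\ge2$ edges. A \emph{corner} is the sector between two cyclically consecutive ends of edges at a vertex. It is a \emph{reversal} if one of these ends is incoming and the other outgoing. Let $v(x)$ be the valence of a vertex $x$ and $r(x)$ the number of reversals at $x$, and put
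\[
\mathcal V=\sum_{w\text{ white}}v(w),\qquad \mathcal R=\sum_{b\text{ black}}r(b).
\]

A \emph{region} is a component of $S^2\setminus\Gamma$. Its boundary is read as a collection of closed walks, which may visit a vertex several times. A \emph{white cycle} is a closed directed walk through white vertices only. A \emph{chain} is a directed walk from a black vertex, through one or more white vertices, to a black vertex. A region is called
\begin{itemize}
\item a \emph{center region} if it is a disk bounded by a white cycle;
\item an \emph{annular region} if it is an annulus bounded by two white cycles with the same orientation, meaning that it lies to the left of one and to the right of the other;
\item an \emph{elliptic region} if it is a disk bounded by one chain, which leads from a black vertex to itself;
\item a \emph{parallel region} if it is a disk with two black corners, bounded by two chains that both lead from the first corner to the second.
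\end{itemize}

The conditions below are those of \cite[Definition 1]{DG}, with the same labels.

\begin{defn}\label{def:admissible}
The graph $\Gamma$ is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item no vertex is isolated;
\item each edge has a white endpoint;
\item at each white vertex, $v(w)=r(w)$ is even and at least $4$;
\item at each black vertex, $r(b)$ is even;
\item $c:=2-q+\mathcal V/2-p-\mathcal R/2$ is nonnegative;
\item exactly $N$ regions are annular, where $\Gamma$ has $N+1$ components;
\item exactly $c$ regions are center regions;
\item exactly $\mathcal R$ regions are elliptic;
\item all other regions are parallel.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:necessity}
Every separatrix graph $\Gamma_R$ is admissible.
\end{lem}

\begin{proof}
By Proposition \ref{pro:zones}(a,b), $\Gamma_R$ is a finite graph with $q\ge1$ and $k\ge2$ that satisfies (a)--(c). Condition (d) holds in any planar directed graph. In Proposition \ref{pro:zones}(c), a boundary circle traces a white cycle and a boundary line traces a chain. So every region is a center, annular, elliptic or parallel region, and it remains to count them.

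The black corner of an elliptic region is a reversal, the two black corners of a parallel region are not, and there are no other black corners. This gives (h). Let $c'$, $a$ and $s$ be the numbers of center, annular and parallel regions. Counting corners, and computing the Euler characteristic of the sphere, to which annuli contribute zero, we get
\[
2k=\mathcal V+\mathcal R+2s,\qquad p+q-k+(c'+\mathcal R+s)=2.
\]
Eliminating $k$ gives $c'=c$, hence (e) and (g). Finally, Euler's formula for a planar graph with $N+1$ components reads $p+q-k+(c'+\mathcal R+s+a)=N+2$, so $a=N$.
\end{proof}

\begin{rem}\label{rem:reading}
In \cite{DG} a parallel region is said to have two black vertices, and \S2 of that paper describes them as different. They must be allowed to coincide, which is why we speak of two black corners. Indeed, consider $\dot z=1/(z^2+1)$, whose only zero is $\infty$. The rectifying coordinate $z^3/3+z$ takes the values $\pm2i/3$ at the poles $\pm i$, so no trajectory has a pole at both ends. Thus $\Gamma_R$ is connected and has three vertices, eight edges, seven regions and no white cycle. The number $\mathcal R$ of elliptic regions is even, so some region is parallel, although there is only one black vertex. Allowing coincidence only enlarges the class of admissible graphs, so the realization below is valid under either reading.
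\end{rem}

\section{Realization of an admissible graph as a separatrix graph}\label{sec:realization}

Fix an admissible graph $\Gamma\subset S^2$, and let $W$ be its set of white vertices. The construction has three steps.
\begin{enumerate}
\item Choose lengths for the edges (\S\ref{subsec:lengths}).
\item Identify the regions with rectified zones. This puts a complex structure and a vector field on $S^2$ minus a finite set (\S\ref{subsec:surface}).
\item Embed this surface in $\CC$ and show that the field becomes rational (\S\ref{subsec:field}).
\end{enumerate}

\subsection{Lengths of the edges}\label{subsec:lengths}

Call an edge \emph{finite} if both of its endpoints are white.

\begin{lem}\label{lem:lengths}
The finite edges can be given positive lengths so that the two boundary cycles of each annular region have equal length.
\end{lem}

\begin{proof}
Start with all lengths equal to $1$, and treat the annular regions one at a time. A core curve $\gamma$ of such a region $A$ divides the sphere into two sides, each containing one boundary cycle of $A$. Multiply all the lengths on one side by the positive constant that makes these two cycles equally long. The closure of any other annular region is connected and disjoint from $\gamma$, so it lies on one side, and the ratio of its boundary lengths does not change.
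\end{proof}

Parametrize each edge in its direction: by $[0,\ell]$ if it is finite of length $\ell$, by $[0,+\infty]$ if it ends at a black vertex, and by $[-\infty,0]$ if it starts at one. By concatenation, each chain is parametrized by $[-\infty,+\infty]$, and each white cycle of length $L$ by $\R/L\Z$.

\subsection{The rectified surface $\M$}\label{subsec:surface}

To a center, annular, elliptic or parallel region $F$ we assign a rectified zone $M_F$: respectively a half-infinite cylinder, a finite cylinder, a half-plane or a strip. We take $H=1$, we let $L$ be the length of a boundary cycle of $F$, and we choose the sign $+$ exactly when $F$ lies to the left of its boundary. By Lemma \ref{lem:lengths}, $L$ is well defined. Using the parametrizations above, map the lower boundary of $M_F$, if any, to the boundary cycle or chain that has $F$ on its left, and the upper boundary, if any, to the one that has $F$ on its right.

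Cutting $S^2$ along $\Gamma$ turns $F$ into a closed disk or annulus $\widetilde F$. Adding one point at each end of $M_F$ gives a surface of the same type. The maps just chosen define an orientation preserving homeomorphism between the boundaries of these two surfaces. Extend it to a homeomorphism of the surfaces, by coning for a disk and by interpolating between the two circle maps for an annulus. The added points correspond to a finite set $Z\subset S^2$, consisting of the black vertices and one point in each center region. Thus
\[
\M:=S^2\setminus Z
\]
is the union of the zones $M_F$, glued along the edges by translations.

Each edge has one side on a lower boundary and one on an upper boundary. Hence the local coordinates $t$ extend across the open edges, and they form an atlas on $\M\setminus W$ whose transition maps are translations. Around a white vertex of valence $2m$ the edges alternate in direction, by (c). Its corners are therefore $2m$ half-disks, alternately upper and lower, glued in cyclic order. If $t$ is normalized to vanish at the center of each, then $\zeta=t^{1/m}$ is a chart at the vertex.

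So $\M$ is a Riemann surface, with the orientation of $S^2$, and $\xi=d/dt$ is a meromorphic vector field on it. At a white vertex
\[
\xi=\frac{1}{m\,\zeta^{m-1}}\,\frac{d}{d\zeta},\qquad m\ge2,
\]
so $W$ is the set of poles of $\xi$. Each open edge is a whole trajectory, with its given direction, and by (b) it tends to a pole at one end at least. Conversely, $\im\zeta^m$ is constant along trajectories near a pole, so a trajectory tending to the pole follows one of the $2m$ rays $\zeta^m\in\R$, and these lie in edges. Therefore
\begin{equation}\label{eq:edges}
\text{the separatrices of $\xi$ are exactly the open edges of $\Gamma$.}
\end{equation}

The only information we need about the ends of $\M$ is that they contain flat disks of a fixed size about each of their points.

\begin{lem}\label{lem:disks}
There are $\eps>0$ and a compact set $K\subset\M$ with the following property. For each $x\in\M\setminus K$ there is an injective holomorphic map $\psi_x\colon\{|\tau|<\eps\}\to\M\setminus W$ that sends $0$ to $x$ and $d/d\tau$ to $\xi$.
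\end{lem}

\begin{proof}
Choose $\eps$ so that $4\eps$ is less than $1$ and less than the length of every finite edge. Then Euclidean disks of radius $\eps$ embed in all the cylinders $\C/L\Z$ that occur. Let $K$ be the union of the closed half-disks of radius $\eps$ at the finitely many white corners.

Represent $x\notin K$ by a point of some $M_F$, and let $D$ be the open disk of radius $\eps$ about this point, in $\C$ or in $\C/L\Z$. If $D$ misses $\partial M_F$, it is the required disk. Otherwise $D$ meets $\partial M_F$ in a single chord. As $x\notin K$, the chord contains no white vertex, so it lies in one open edge. Use the gluing translation to move the part of $D$ beyond the chord into the zone on the other side of that edge. Apart from the chord, the two parts of $D$ now lie in interiors of zones, one within $2\eps$ of a lower boundary and the other within $2\eps$ of an upper boundary. Since $4\eps<1$, they are disjoint even if the two zones coincide. So $D$ embeds in $\M\setminus W$ as required.
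\end{proof}

\subsection{The vector field on $\CC$}\label{subsec:field}

Since $\M$ is a domain of $S^2$, there is a conformal isomorphism $h$ from $\M$ onto a domain $\Omega\subset\CC$. After a M\"obius transformation, $h$ sends one of the white vertices to $\infty$. Then $Y:=\CC\setminus\Omega$ is contained in $\C$, and $h_*\xi=R(z)(d/dz)$ for a function $R\not\equiv0$ meromorphic on $\Omega$.

\begin{pro}\label{pro:rational}
The set $Y$ is finite, and $R$ extends to a rational function that vanishes on $Y$.
\end{pro}

\begin{proof}
Let $z=h(x)$ with $x\notin K$. The map $f=h\circ\psi_x$ is holomorphic and injective, with values in $\Omega\setminus\{\infty\}$. It satisfies $f(0)=z$ and $f'(0)=R(z)$. Its image misses $Y$, so the one-quarter theorem gives
\begin{equation}\label{eq:koebe}
|R(z)|\le\frac4\eps\,|z-y|\qquad\text{for all } z\in\Omega\setminus h(K),\ y\in Y.
\end{equation}
Define $G=R^2$ on $\Omega$ and $G=0$ on $Y$. Each $y\in Y$ has a neighborhood disjoint from the compact set $h(K)$, and there $|G(z)|\le(4/\eps)^2|z-y|^2$. Hence $G$ has complex derivative $0$ at $y$. So $G$ is complex differentiable at every point outside the finite set $h(W)$, and it is meromorphic at the points of $h(W)\subset\Omega$. Therefore $G$ is rational. It is not identically zero and it vanishes on $Y$, so $Y$ is finite. By \eqref{eq:koebe}, each point of $Y$ is a removable singularity of $R$, with value $0$. Thus $R$ is meromorphic on $\CC$, that is, rational.
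\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
Admissibility is invariant under homeomorphism, so it is necessary by Lemma \ref{lem:necessity}.

Conversely, let $\Gamma$ be admissible, and take $h$ and $R$ as above. By Proposition \ref{pro:rational}, $h\colon S^2\setminus Z\to\CC\setminus Y$ is an orientation preserving homeomorphism between finitely punctured spheres. It matches their ends, so it extends to a homeomorphism $S^2\to\CC$ that takes $Z$ onto $Y$. This homeomorphism sends the white vertices onto the poles of $\xi_R$ and the black vertices to zeros of $\xi_R$. By \eqref{eq:edges}, it sends the directed edges onto the separatrices. As no vertex is isolated, $h(\Gamma)=\Gamma_R$.

Finally, move a regular point of $\xi_R$ to $\infty$ by a M\"obius transformation. For the new field, $u^2R(1/u)$ has a finite nonzero limit at $u=0$, which means that $\deg P=\deg Q+2$.
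\end{proof}

\end{document}
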